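\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Bounding the Kolmogorov--Smirnov Statistic and\\ Confidence Bands on Heterogeneous Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kolmogorov--Smirnov statistic and the usual confidence bands for a distribution function are calibrated for identically distributed data. We study them for $n$ independent observations with arbitrary distributions, where the target is the average distribution. We prove that the Kolmogorov--Smirnov statistic is stochastically dominated by its iid counterpart plus $C/n$, for an absolute constant $C$. This holds for every $n$ and at every confidence level, and the order $1/n$ is optimal. The classical comparison, due to Bretagnolle, loses a factor $e$ in the tail bound. We also show that every distribution-free band keeps its full iid coverage after an explicit reparametrization that does not depend on the distributions. In particular, a recentred band satisfies the Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant.
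\end{abstract}

\section{Introduction}

For an iid (independent and identically distributed) sample from a continuous distribution, the largest gap between the empirical and the true distribution function has a law that depends only on the sample size $n$. This gives exact goodness-of-fit tests and simultaneous confidence intervals for all quantiles. The gap exceeds $\eps$ with probability at most $2e^{-2n\eps^2}$, by the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality~\cite{DKW56} with Massart's constant~\cite{Mas90}.

Often the observations are independent but each has its own distribution. They may come from different strata, different instruments, or different values of a covariate. The empirical distribution then estimates the average of the $n$ distributions. The law of the gap now depends on all of them, and they cannot be learned from one observation each. It is natural to ask whether the iid tables can be used anyway.

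At a single point the answer is yes, by a theorem of Hoeffding~\cite{Hoe56}, and for the two-sided gap it is also yes in the Gaussian limit. For the gap in a finite sample, the best published general bound that we know follows from Bretagnolle's comparison~\cite{Bre81}, and it is $2e\cdot e^{-2n\eps^2}$. At a fixed confidence level, this factor $e$ widens the band by order $n^{-1/2}$, a constant fraction of its width. Some widening is needed, because the iid sample is not always the worst case. In this paper we determine the order of the widening that makes the iid tables valid at all levels.

\subparagraph*{Our Results.}
Let $D$ be the gap for $n$ arbitrary independent observations, and let $D^0$ be the gap for $n$ iid uniform ones. We show that there is an absolute constant $C$ with
\[
\Pr[D>\eps+C/n]\le \Pr[D^0>\eps]\qquad\text{for all $n\ge 1$ and $\eps\ge0$}
\]
(Theorem~\ref{thm:main}). No $C<1/2$ has this property. For the one-sided gap the analogous statement is false, even with $o(n^{-1/2})$ in place of $C/n$.

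The proof has two steps. The first applies to every band and involves no unspecified constants. Condition an iid uniform sample on lying in the band, and let $T$ be the distribution function of one of its points. We show that the image of the band under $T$ covers every heterogeneous sample with at least the original iid probability (Theorem~\ref{thm:band}). The second step shows that for the Kolmogorov--Smirnov band, $T$ is within $C/n$ of the identity, however unlikely the conditioning event is (Theorem~\ref{thm:shift}).

The first step alone gives the DKW inequality with constant exactly $2$, for all $n$ and $\eps$, around a recentred target (Corollary~\ref{cor:dkw}). We do not prove it with constant exactly $2$ when the band is neither recentred nor widened, and we do not compute a value for $C$.

\subsection{Model and Notation}

Let $X_1,\dots,X_n$ be independent real random variables with distribution functions $F_1,\dots,F_n$, which may have atoms. Put
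\[
\bar F=\frac1n\sum_{i=1}^nF_i,\qquad \hat F(y)=\frac1n|\{i: X_i\le y\}|,\qquad D=\sup_y|\hat F(y)-\bar F(y)|.
\]
Call $V_1,\dots,V_n$ a \emph{balanced sample} if they are independent and the average of their laws is uniform on $[0,1]$. Each $V_i$ then has a density. We write $V_{(1)}\le\dots\le V_{(n)}$ for the order statistics and $N(t)=|\{i:V_i\le t\}|$. A superscript $0$, as in $\Pr^0$, $\E^0$ and $D^0$, refers to the iid uniform sample.

It is enough to study balanced samples. Take independent uniform variables $\theta_i$ and set $V_i=\bar F(X_i-)+\theta_i(\bar F(X_i)-\bar F(X_i-))$. For a uniformly random index $I$, the variable $X_I$ has distribution $\bar F$. So $V_I$ is uniform and $X_I=\bar F^{-1}(V_I)$ almost surely, by the distributional transform~\cite{Rus09}. Hence the $V_i$ are balanced, and almost surely
\begin{equation}\label{eq:reduce}
n\hat F(y)=N(\bar F(y))\qquad\text{for all }y.
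\end{equation}

A \emph{band} $(a,b)$ is a pair of nondecreasing sequences $a_1,\dots,a_n$ and $b_1,\dots,b_n$ in $[0,1]$. A sample \emph{lies in} the band if $a_k\le V_{(k)}\le b_k$ for every $k$. The \emph{coverage} $\gamma$ is the probability of this event for the iid uniform sample. When $\gamma>0$, the \emph{recentring map} of the band is
\[
T(t)=\E^0\big[N(t)/n \;\big|\; \text{the sample lies in }(a,b)\big].
\]
It is continuous and nondecreasing, with $T(0)=0$ and $T(1)=1$. The \emph{KS band of radius $\eps$} has
\[
a_k=\max\{0,\tfrac kn-\eps\},\qquad b_k=\min\{1,\tfrac{k-1}n+\eps\}.
\]
A sample lies in it exactly when $\sup_t|N(t)/n-t|\le\eps$. We use Massart's inequality~\cite{Mas90} in the form $\Pr[D^0>\eps]\le2e^{-2n\eps^2}$ for all $n$ and $\eps\ge0$. We write $A\lesssim B$ if $A\le cB$ for an absolute constant $c$.

\subsection{Related Work on Heterogeneous Samples}

Hoeffding~\cite{Hoe56} showed that among sums of $n$ independent indicators with a given mean, the binomial is the least likely to fall in an interval with integer endpoints that contains the mean. Empirical distribution functions of heterogeneous samples were studied by van Zuijlen~\cite{vZ78} and Bretagnolle~\cite{Bre81}; see Shorack and Wellner~\cite[Chapter 25]{SW86}. The covariance of the empirical process of a balanced sample is dominated by that of the Brownian bridge. Anderson's inequality~\cite{And55} therefore makes the two-sided test asymptotically conservative. That argument needs Gaussian symmetry and gives no statement for finite $n$.

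Our first step rests on Gurvits's generalization of the van der Waerden inequality~\cite{Gur09} and on the Lorentzian polynomials of Br\"and\'en and Huh~\cite{BH20}. Bounding capacity by entropy is a standard device in that literature, see for example~\cite{AOV18}. The sets of cell counts that arise from bands are a multiset version of lattice path matroids~\cite{BMN03}. Replacing cell probabilities by their conditional means is the update of Baum and Eagon~\cite{BE67}. Our second step uses the method of images and optional stopping. Rates of order $n^{-1/2}$ for boundary crossing probabilities go back to Nagaev~\cite{Nag70}, but we need a relative estimate that survives conditioning on an exponentially unlikely event.

\section{Recentring a Confidence Band}\label{sec:band}

We cut $[0,1]$ at the endpoints of the band and record only the number of points in each cell. The probability of lying in the band then becomes a coefficient of a log-concave polynomial.

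\subsection{Bounding a Probability by an Entropy}

Let $J\subset\Z_{\ge0}^m$ be a nonempty set of vectors with coordinate sum $n$, and let $\mathbf e_j$ denote the unit vectors. The set $J$ is \emph{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is an $i'$ with $\alpha_{i'}<\beta_{i'}$ and $\alpha-\mathbf e_i+\mathbf e_{i'}\in J$. A polynomial with nonnegative coefficients is \emph{strongly log-concave} if each of its partial derivatives, of any order including zero, either vanishes identically or is log-concave on the positive orthant. We use two published results.
\begin{itemize}
\item If $J$ is M-convex, then $g_J(z)=\sum_{\alpha\in J}z^\alpha/\alpha!$ is strongly log-concave, and so is $g_J(A\xi)$ for every nonnegative matrix $A$ \cite[Theorems 2.10, 2.30 and 3.10]{BH20}.
\item If $P(\xi_1,\dots,\xi_n)$ is strongly log-concave and homogeneous of degree $n$, then~\cite{Gur09}
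\begin{equation}\label{eq:gurvits}
[\xi_1\cdots\xi_n]\,P\;\ge\;\frac{n!}{n^n}\,\inf_{\xi>0}\frac{P(\xi)}{\xi_1\cdots\xi_n}.
\end{equation}
\end{itemize}
Write $\Mult_\mu$ for the multinomial law with $n$ trials and cell probabilities $\mu$, and $\KL$ for relative entropy.

\begin{lemma}\label{lem:entropy}
Place $n$ points independently in $m$ cells, with point $i$ going to cell $j$ with probability $\mu_{ij}$. Let $\mu_j=\frac1n\sum_i\mu_{ij}$. If $J$ is M-convex and $Q$ is a distribution on $J$ with mean $n\mu$, then the vector of cell counts belongs to $J$ with probability at least $\exp(-\KL(Q\,\|\,\Mult_\mu))$.
\end{lemma}

\begin{proof}
Set $z_j=\sum_i\mu_{ij}\xi_i$ and $P(\xi)=g_J(z)$. The coefficient of $\xi_1\cdots\xi_n$ in $z^\alpha/\alpha!$ is the probability that the counts equal $\alpha$. So the left side of \eqref{eq:gurvits} is the probability we want.

If $\mu_j=0$, then $\alpha_j=0$ on the support of $Q$, and we omit such cells from the products below. Fix $\xi>0$. Discarding the terms outside the support of $Q$ and applying Jensen's inequality gives
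\[
\frac{n!}{n^n}P(\xi)\ge\E_{\alpha\sim Q}\bigg[\frac{\Mult_\mu(\alpha)}{Q(\alpha)}\prod_j\Big(\frac{z_j}{n\mu_j}\Big)^{\alpha_j}\bigg]
\ge e^{-\KL(Q\|\Mult_\mu)}\prod_j\Big(\frac{z_j}{n\mu_j}\Big)^{n\mu_j}.
\]
The ratio $z_j/(n\mu_j)$ is a weighted mean of the $\xi_i$. By the AM--GM inequality, the last product is at least $\prod_j\prod_i\xi_i^{\mu_{ij}}=\xi_1\cdots\xi_n$. Now apply \eqref{eq:gurvits}.
\end{proof}

A band constrains the prefix sums $S_j(\alpha)=\alpha_1+\dots+\alpha_j$.

\begin{lemma}\label{lem:mconvex}
For any integers $L_j,U_j$, the set $J$ of all $\alpha\in\Z_{\ge0}^m$ with $S_m(\alpha)=n$ and $L_j\le S_j(\alpha)\le U_j$ for $0\le j\le m$ is either empty or M-convex.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in J$ with $\alpha_i>\beta_i$, and put $\Delta_j=S_j(\alpha)-S_j(\beta)$. Then $\Delta_0=\Delta_m=0$ and $\Delta_i>\Delta_{i-1}$, so $\Delta_i>0$ or $\Delta_{i-1}<0$.

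If $\Delta_i>0$, let $i'$ be the first index after $i$ with $\Delta_{i'}\le0$. Then $\alpha_{i'}<\beta_{i'}$. Moving one unit from $i$ to $i'$ lowers $S_j$ by one for $i\le j<i'$, where $S_j(\alpha)>S_j(\beta)\ge L_j$, and changes no other prefix sum.

If $\Delta_{i-1}<0$, let $i'$ be the last index before $i$ with $\Delta_{i'-1}\ge0$. Again $\alpha_{i'}<\beta_{i'}$. The move raises $S_j$ by one for $i'\le j<i$, where $S_j(\alpha)<S_j(\beta)\le U_j$.
\end{proof}

\subsection{Building the Recentred Band}

The natural choice of $Q$ in Lemma~\ref{lem:entropy} is the iid law conditioned on the band, whose relative entropy is $\log(1/\gamma)$. It has the wrong mean. We keep $Q$ and resize the cells to match its mean, which can only lower the relative entropy.

\begin{theorem}\label{thm:band}
Let $(a,b)$ be a band with coverage $\gamma>0$ and recentring map $T$. Every balanced sample satisfies
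\[
\Pr\big[\,T(a_k)<V_{(k)}\le T(b_k)\text{ for all }k\,\big]\ge\gamma .
\]
\end{theorem}

\begin{proof}
Let $0=t_0<\dots<t_m=1$ be the distinct values among $0$, $1$ and the endpoints $a_k,b_k$. Define $J$ as in Lemma~\ref{lem:mconvex} with
\[
L_j=|\{k:b_k\le t_j\}|,\qquad U_j=|\{k:a_k<t_j\}|.
\]
A sample that avoids the points $t_j$ lies in the band if and only if its counts in the cells $(t_{j-1},t_j]$ belong to $J$. So $\Mult_v(J)=\gamma$, where $v_j=t_j-t_{j-1}$.

Let $Q$ be $\Mult_v$ conditioned on $J$. By the definition of $T$, its mean is $n\mu$ with $\mu_j=T(t_j)-T(t_{j-1})$. Moreover,
\[
\KL(Q\,\|\,\Mult_\mu)=\E_{\alpha\sim Q}\log\frac{\Mult_v(\alpha)}{\gamma\,\Mult_\mu(\alpha)}
=\log\frac1\gamma-n\,\KL(\mu\,\|\,v)\le\log\frac1\gamma .
\]

Now count the balanced sample in the cells $(T(t_{j-1}),T(t_j)]$. The average probability of cell $j$ is its length $\mu_j$. By Lemmas~\ref{lem:entropy} and~\ref{lem:mconvex}, with probability at least $\gamma$ we have $L_j\le N(T(t_j))\le U_j$ for all $j$. For $t_j=b_k$ this gives $N(T(b_k))\ge k$, and for $t_j=a_k$ it gives $N(T(a_k))\le k-1$. These are the required inequalities.
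\end{proof}

\begin{remark}
The recentred band takes $O(n^3)$ arithmetic operations to compute. Let $A_j(k)$ be the sum of $\prod_{i\le j}v_i^{\alpha_i}/\alpha_i!$ over the prefixes that obey the constraints so far and have sum $k$. Then $A_j(k)=\sum_{l\le k}A_{j-1}(l)\,v_j^{k-l}/(k-l)!$ for $L_j\le k\le U_j$, and $A_j(k)=0$ otherwise. This is a form of No\'e's recursion~\cite{Noe72}. The analogous sums $B_j(k)$ over admissible continuations satisfy a backward recursion, and $T(t_j)=\sum_kkA_j(k)B_j(k)/(nA_m(n))$.
\end{remark}

\section{Bounding the Shift of the Kolmogorov--Smirnov Band}\label{sec:shift}

If the empirical process had the same law as its negative, the recentring map of the KS band would be the identity. It does not, since it jumps up and drifts down. We show that this asymmetry moves the conditional mean of $N(t)$ by only $O(1)$.

\subparagraph*{The killed Poisson process.}
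Fix $x\ge1$ and call $[-x,x]$ the \emph{strip}. For $z$ in the strip let $\delta(z)=x-|z|$. Under $\Pr_z$, let $Y(s)=z+\Pi(s)-s$, where $\Pi$ is a Poisson process of rate one. Let $\tau=\inf\{s:|Y(s)|>x\}$, and note that $x\le|Y(\tau)|\le x+1$. Define
\[
p_s(y)=\Pr\nolimits_0[Y(s)=y],\qquad f_s(z,w)=\Pr\nolimits_z[Y(s)=w,\ \tau\ge s],\qquad \nu_s=f_s(0,\cdot).
\]
Up to a null set, $\tau\ge s$ is the event that $Y$ stays in the strip during $[0,s]$. Reversing time and changing sign gives
\begin{equation}\label{eq:dual}
f_s(z,w)=f_s(-w,-z).
\end{equation}
We view $\nu_s$ as a measure on $\Z-s$, with total mass $\|\nu_s\|$ and integrals $\nu_s(g)$.

Let $\varphi_s$ be the centred Gaussian density of variance $s$. We need the following standard estimates, which are proved in Appendix~\ref{app}. For $y\in\Z-s$ and Lipschitz $g$,
\begin{align}
|p_s(y)-\varphi_s(y)|&\lesssim\frac1{s+y^2}\quad(s\ge1),& p_s(y)&\lesssim\frac1{1+y^2}\quad(s\le1),\label{eq:llt}\\
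p_s(y)&\lesssim\frac1{1+\sqrt s+|y|},& \Big|\E_0\,g(Y(s))-\int g\varphi_s\Big|&\lesssim\Lip(g).\label{eq:w1}
\end{align}

\subparagraph*{The killed Brownian motion.}
The corresponding kernel for Brownian motion is
\begin{equation}\label{eq:kernel}
k_s(z,w)=\sum_{j\in\Z}(-1)^j\varphi_s(z-w_j)=\frac1x\sum_{j\ge1}e^{-j^2\pi^2s/(8x^2)}\psi_j(z)\psi_j(w),
\end{equation}
where $w_j=2jx+(-1)^jw$ and $\psi_j(z)=\sin\frac{j\pi(z+x)}{2x}$. We use this formula for all real $z$. The \emph{images} $w_j$ form two arithmetic progressions of difference $4x$. For $z,w$ in the strip they satisfy $|z-w_j|\ge|z-w|$. The kernel vanishes at $z=\pm x$, and $k_s(z,w)=k_s(w,z)=k_s(-z,-w)$. The function $\psi_j$ is even for odd $j$ and odd for even $j$. On the strip, $\psi_1\ge\delta/x$ and $|\psi_j|\le j\psi_1$. We write $K_sg(z)=\int_{-x}^xk_s(z,w)g(w)\,dw$, with $K_0g=g$.

\subsection{Comparing the Two Kernels}

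\begin{lemma}\label{lem:exit}
For $z$ in the strip and $s>0$,
\[
\Pr\nolimits_z[\tau\ge s]\lesssim\frac{1+\delta(z)}{\sqrt s},\qquad \Pr\nolimits_z[s\le\tau<s+1]\lesssim\frac1s .
\]
\end{lemma}

\begin{proof}
We may assume $s\ge1$, and for the first bound also $\delta=\delta(z)<\sqrt s$. Let $R$ be one of the martingales $x\pm Y$ that starts at $\delta$, and let $\rho$ be its exit time from $[0,\sqrt s]$. Up to that time, $0\le R+1\le\sqrt s+2$. By optional stopping, $R$ exits at the top with probability at most $(1+\delta)/\sqrt s$, and
\[
\E\rho\le\E(R(\rho)+1)^2\le(\sqrt s+2)(1+\delta).
\]
If $\tau\ge s$, then $R$ exits at the top or $\rho\ge s$. Markov's inequality gives the first bound.

Split a path at time $s/2$. Applying \eqref{eq:w1} to the first half and \eqref{eq:dual} to the second gives
\[
f_s(z,w)\lesssim s^{-1/2}\Pr\nolimits_{-w}[\tau\ge s/2]\lesssim(1+\delta(w))/s .
\]
Also $\Pr_w[\tau<1]\lesssim e^{-\delta(w)}$. Multiplying and summing over the points $w\in z-s+\Z$ of the strip gives the second bound.
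\end{proof}

\begin{lemma}\label{lem:weak}
Let $g$ be Lipschitz on the strip with $g(\pm x)=0$. For all $s\ge0$ and $z$ in the strip,
\[
\big|\E_z[g(Y(s));\,\tau\ge s]-K_sg(z)\big|\lesssim\Lip(g).
\]
\end{lemma}

\begin{proof}
Extend $g$ to $\R$ by odd reflections at $\pm x$. This keeps its Lipschitz constant, and $K_rg=g*\varphi_r$. Put $H(r,y)=\E_y\,g(Y(r))$. The strong Markov property gives
\begin{equation}\label{eq:stop}
\E_z[g(Y(s));\,\tau\ge s]=H(s,z)-\E_z[H(s-\tau,Y(\tau));\,\tau<s].
\end{equation}
By \eqref{eq:w1}, $|H(r,y)-K_rg(y)|\lesssim\Lip(g)$ for all $r$ and $y$. The function $K_rg$ is $\Lip(g)$-Lipschitz and vanishes at $\pm x$, and $Y(\tau)$ is within distance $1$ of one of these points. So the last term of \eqref{eq:stop} is $O(\Lip(g))$.
\end{proof}

The pointwise comparison loses a logarithm, but only near the boundary.

\begin{lemma}\label{lem:local}
Let $1\le u\le x^2$, and let $z,w$ be in the strip with $w\in z-u+\Z$. Then
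\[
|f_u(z,w)-k_u(z,w)|\lesssim\frac{\ell_u(w)}u,\qquad\text{where }\ \ell_u(w)=\log\Big(2+\frac u{1+\delta(w)^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $w'_0=w$. For $j\ne0$ choose $w'_j\in w+\Z$ outside the strip with $|w'_j-w_j|\le1$. The bounded function $g=\sum_j(-1)^j\mathbf 1_{\{w'_j\}}$ equals $\mathbf 1_{\{w\}}$ on the strip. So \eqref{eq:stop}, with $s=u$, expresses $f_u(z,w)$ through $H(r,y)=\sum_j(-1)^jp_r(w'_j-y)$, and only points $y\in w+r+\Z$ occur in it.

Let $d(y)=\min_j|y-w_j|$. For $r\ge1$, \eqref{eq:llt} and the bound $|\varphi_r'(y)|\lesssim1/(r+y^2)$ show that both $|H(r,y)-k_r(y,w)|$, at these points $y$, and $|\partial_yk_r(y,w)|$, at all real $y$, are at most a constant times
\[
\sum_j\frac1{r+(y-w_j)^2}\lesssim\frac1{r+d(y)^2}+\frac1{x^2}.
\]
In particular $|H(u,z)-k_u(z,w)|\lesssim1/u$.

If $y$ is within distance $1$ of $\pm x$, then $d(y)\ge\delta(w)-1$. Since $k_r(\pm x,w)=0$, for $r=u-\tau\ge1$ we obtain
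\[
|H(r,Y(\tau))|\lesssim\frac1{1+r+\delta(w)^2}+\frac1{x^2}.
\]
For $r<1$ the same bound follows from the second part of \eqref{eq:llt}. The term $1/x^2$ and the event $\tau\le u/2$ each contribute $O(1/u)$ to \eqref{eq:stop}. By Lemma~\ref{lem:exit}, each unit interval after time $u/2$ contains $\tau$ with probability $O(1/u)$. So the remaining contribution is at most a constant times
\[
\frac1u\sum_{0\le i\le u}\frac1{1+i+\delta(w)^2}\lesssim\frac{\ell_u(w)}u.\qedhere
\]
\end{proof}

\subsection{Controlling Long Times}

For $s$ much larger than $x^2$, the mass of $\nu_s$ is exponentially small, so additive error bounds are of no use. The asymmetry does not accumulate, however, because odd functions decay faster under $K_s$ than $\psi_1$ does.

\begin{lemma}\label{lem:long}
There is an absolute constant $x_0$ such that, for all $x\ge x_0$ and $s\ge0$:
\begin{enumerate}
\item[(i)] $\|\nu_s\|\lesssim\nu_s(\psi_1)$;
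\item[(ii)] $\|\nu_s\|\lesssim\|\nu_{s+x^2}\|$;
\item[(iii)] $|\nu_s(g)|\lesssim\Lip(g)\,\|\nu_s\|$ for every odd $g$ with $g(\pm x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of odd $1$-Lipschitz functions on the strip that vanish at $\pm x$. For $g\in\mathcal G$ we have $|g|\le x$, and only even $j$ contribute to $K_rg$ in \eqref{eq:kernel}. Hence $\Lip(K_rg)\lesssim e^{-\pi^2r/(2x^2)}$ for $r\ge x^2$. Fix $r\ge x^2$ as a large enough absolute multiple of $x^2$ that
\[
\Lip(K_rg)\le\lambda/4\quad\text{for all }g\in\mathcal G,\qquad\text{where }\lambda=e^{-\pi^2r/(8x^2)}.
\]
Then $\lambda$ is an absolute constant and $K_r\psi_1=\lambda\psi_1$. Also, $K_rg$ is odd and vanishes at $\pm x$.

Write $M(s)=\|\nu_s\|$, $c(s)=\nu_s(\psi_1)$ and $\omega(s)=\sup_{g\in\mathcal G}|\nu_s(g)|$, so $c(s)\le M(s)$. For an absolute constant $C_1$,
\begin{align*}
c(s+r)&\ge\lambda c(s)-C_1M(s)/x,\\
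\omega(s+r)&\le\tfrac\lambda4\,\omega(s)+C_1M(s),\\
M(s+r)&\le C_1c(s)+C_1M(s)/x .
\end{align*}
The first two lines are Lemma~\ref{lem:weak} integrated against $\nu_s$. The third follows from Lemma~\ref{lem:exit} and $\delta/x\le\psi_1$. For $0\le s\le r$, Lemma~\ref{lem:weak} at $z=0$ also gives $c(s)\ge\lambda-C_1/x$ and $\omega(s)\le C_1$.

Let $A=\max\{2,4C_1\}/\lambda$ and $x_0=\max\{A,2C_1A/\lambda\}$. For $s\le r$ we have $c(s)\ge\lambda/2$, so $M(s)\le Ac(s)$. Whenever $M(s)\le Ac(s)$, the inequalities above give
\[
c(s+r)\ge\tfrac\lambda2c(s),\qquad M(s+r)\le2C_1c(s)\le Ac(s+r).
\]
Part (i) follows by induction. Part (ii) follows from $M(s+x^2)\ge M(s+r)\ge c(s+r)\ge\lambda M(s)/(2A)$. Finally,
\[
\frac{\omega(s+r)}{c(s+r)}\le\frac12\cdot\frac{\omega(s)}{c(s)}+\frac{2C_1A}\lambda .
\]
Since $\omega/c\le2C_1/\lambda$ on $[0,r]$, this ratio is bounded for all $s$, which proves (iii).
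\end{proof}

\subsection{Bounding the Conditional Mean}

\begin{theorem}\label{thm:shift}
There is an absolute constant $C$ such that, for every $n$ and every KS band of positive coverage, the recentring map satisfies $|T(t)-t|\le C/n$ on $[0,1]$.
\end{theorem}

\begin{proof}
Let the radius be $\eps$ and put $x=n\eps$. For $0\le t\le n$ let $m(t)=nT(t/n)-t$. We must show $|m(t)|\lesssim1$. Clearly $|m(t)|\le\min\{x,n\}$. So we may assume that $n\ge2$ and that $x$ exceeds a large absolute constant, in particular $x\ge x_0$.

Given $Y(0)=Y(n)=0$, the process $Y(t)$ has the law of $N(t/n)-t$ for the iid sample. Together with \eqref{eq:dual}, this gives
\[
\nu_n(0)=\gamma\,p_n(0),\qquad m(t)=\frac1{\nu_n(0)}\sum_zz\,\nu_t(z)\,\nu_{n-t}(-z).
\]
Thus $m(n-t)=-m(t)$, and we may assume $t\le n/2$. Put
\[
u=\min\{x^2,n/2\},\qquad\sigma=\sqrt u,\qquad s=n-t-u\ge0 .
\]
Let $z$ and $-w$ be independent, with laws $\nu_t/\|\nu_t\|$ and $\nu_s/\|\nu_s\|$, and write $\av{\cdot}$ for the expectation over them. Since $n$ is an integer, $w\in z-u+\Z$. Splitting paths at times $t$ and $t+u$ gives
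\begin{equation}\label{eq:ratio}
m(t)=\frac{\av{z\,f_u(z,w)}}{\av{f_u(z,w)}} .
\end{equation}
We show that the denominator is at least of order $1/\sigma$ and the numerator at most of that order.

\emph{Two moment bounds.} We claim that
\begin{equation}\label{eq:moments}
\av{|z|}+\av{|w|}\lesssim\sigma,\qquad\av{\ell_u(w)}\lesssim1 .
\end{equation}
By Lemma~\ref{lem:long}(ii), $\|\nu_r\|\gtrsim1$ for $r\le2x^2$. The first claim is immediate if $\sigma=x$. Otherwise $n=2\sigma^2<2x^2$, and it follows from $\E_0|Y(r)|\le\sqrt n$ for $r\le n$.

For the second claim, $\ell_u(w)\lesssim1$ unless $\delta(w)\le\sigma/2$. The sum of $\ell_u$ over the lattice points with $\delta(w)\le\sigma/2$ is $O(\sigma)$, so it suffices to show that each of them has probability $O(1/\sigma)$. If $s\le x^2$, this follows from \eqref{eq:w1}, because $|w|\ge\sigma/2$ and $\|\nu_s\|\gtrsim1$. If $s>x^2$, then by \eqref{eq:w1} and Lemma~\ref{lem:long}(ii),
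\[
\nu_s(-w)\le\|\nu_{s-x^2}\|\max_yp_{x^2}(y)\lesssim\|\nu_s\|/x .
\]
This proves \eqref{eq:moments}. With Lemma~\ref{lem:local} and the independence of $z$ and $w$, it yields
\begin{equation}\label{eq:errors}
\av{|f_u-k_u|}\lesssim1/\sigma^2,\qquad\av{|z|\,|f_u-k_u|}\lesssim1/\sigma .
\end{equation}

\emph{The denominator.} Suppose $\sigma<x$. Then $x^2>n/2$, so $\gamma\ge1-2/e$ by Massart's inequality. Stirling's formula gives $\av{f_u}\ge\nu_n(0)=\gamma p_n(0)\gtrsim1/\sigma$.

Suppose $\sigma=x$. Since $|\psi_j|\le j\psi_1$ and $\sum_{j\ge2}j^2e^{-(j^2-1)\pi^2/8}<1/2$, formula \eqref{eq:kernel} gives $k_u(z,w)\gtrsim\psi_1(z)\psi_1(w)/x$. So $\av{k_u}\gtrsim1/x$ by Lemma~\ref{lem:long}(i). As $x$ is large, \eqref{eq:errors} gives $\av{f_u}\gtrsim1/\sigma$ in this case too.

\emph{The numerator.} By \eqref{eq:errors} it suffices to bound $\av{z\,k_u(z,w)}$. We use the first series in \eqref{eq:kernel}, together with $\sigma\le x$ and $|z|\le|w|+|z-w_j|$. It gives, on the strip,
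\[
|k_u|\lesssim\frac1\sigma,\qquad|\partial_wk_u|\lesssim\frac1{\sigma^2},\qquad|z\,\partial_zk_u|\lesssim\frac1\sigma+\frac{|w|}{\sigma^2}.
\]
Write $k_u=k^++k^-$, where $k^\pm(z,w)=\frac12(k_u(z,w)\pm k_u(z,-w))$. For fixed $w$, the function $z\mapsto zk^+(z,w)$ is odd, vanishes at $\pm x$, and has Lipschitz constant $O(1/\sigma+|w|/\sigma^2)$. For fixed $z$, the function $w\mapsto zk^-(z,w)$ is odd, vanishes at $\pm x$, and has Lipschitz constant $O(|z|/\sigma^2)$. Apply Lemma~\ref{lem:long}(iii) in the variable $z$ to the first, and in the variable $w$ to the second. With \eqref{eq:moments} we get
\[
|\av{z\,k_u(z,w)}|\lesssim\frac1\sigma+\frac{\av{|w|}+\av{|z|}}{\sigma^2}\lesssim\frac1\sigma .
\]
Hence the ratio in \eqref{eq:ratio} is $O(1)$.
\end{proof}

\section{Transferring the IID Bounds}

\subsection{Application to the Kolmogorov--Smirnov Statistic}

\begin{theorem}\label{thm:main}
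There is an absolute constant $C$ such that, for all $n\ge1$, all independent real random variables $X_1,\dots,X_n$ and all $\eps\ge0$,
\[
\Pr[D>\eps+C/n]\le\Pr[D^0>\eps].
\]
\end{theorem}

\begin{proof}
Let $\gamma=\Pr[D^0\le\eps]$. There is nothing to prove if $\gamma=0$. Otherwise, apply Theorem~\ref{thm:band} to the KS band of radius $\eps$ and to the balanced sample in \eqref{eq:reduce}. By Theorem~\ref{thm:shift}, with probability at least $\gamma$,
\[
\frac kn-\eps-\frac Cn\le V_{(k)}\le\frac{k-1}n+\eps+\frac Cn\qquad\text{for all }k.
\]
On this event $\sup_t|N(t)/n-t|\le\eps+C/n$, and so $D\le\eps+C/n$ by \eqref{eq:reduce}.
\end{proof}

\begin{remark}
The order $1/n$ is optimal. Let $n\ge2$ and $x=1-\frac1{2n}$. The intervals $[a_k,b_k]$ of the KS band of radius $x/n$ are disjoint and have total length $2x-1=1-1/n$. Let $X_1$ be uniform on the complement of their union in $[0,1]$, and let the other $X_i$ be uniform on the union. This sample is balanced, and $D>x/n$ almost surely. On the other hand, $\Pr[D^0>\eps]<1$ for every $\eps>1/(2n)$. So the theorem requires $C\ge\frac12-\frac1{2n}$ for this $n$, and no $C<1/2$ works for all $n$. The example concerns low confidence levels, and a smaller shift may suffice at high ones.
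\end{remark}

\begin{remark}
The theorem fails for the one-sided statistic $D_+=\sup_y(\hat F(y)-\bar F(y))$. Take $n/2$ observations uniform on $[0,\frac12]$ and $n/2$ uniform on $[\frac12,1]$. By Smirnov's limit law, $\Pr[\sqrt nD_+\le\lambda]$ tends to $(1-e^{-4\lambda^2})^2$. For small $\lambda$ this is less than the iid limit $1-e^{-2\lambda^2}$. So a shift of order $n^{-1/2}$ is needed there, and the cancellation in Section~\ref{sec:shift} is essential.
\end{remark}

\subsection{Application to the DKW Inequality and to Other Bands}

\begin{corollary}\label{cor:dkw}
For every $n$ and $\eps>0$ there is a nondecreasing $G:[0,1]\to[0,1]$ with $|G(v)-v|\le C/n$, depending only on $n$ and $\eps$, such that all independent $X_1,\dots,X_n$ satisfy
\[
\Pr\Big[\sup_y|\hat F(y)-G(\bar F(y))|>\eps\Big]\le\Pr[D^0>\eps]\le2e^{-2n\eps^2}.
\]
Without recentring, $\Pr[D>\eps]\le2e^{4C\eps}e^{-2n\eps^2}$.
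\end{corollary}

\begin{proof}
If the KS band of radius $\eps$ has coverage zero, take $G(v)=v$. Otherwise let $G(v)$ be the least $t$ with $T(t)=v$. Theorem~\ref{thm:shift} gives $|G(v)-v|\le C/n$.

Consider the event of Theorem~\ref{thm:band}, and let $k=N(v)$. If $k\ge1$, then $v\ge V_{(k)}>T(a_k)$, so $G(v)>a_k\ge k/n-\eps$. If $k<n$, then $v<V_{(k+1)}\le T(b_{k+1})$, so $G(v)<b_{k+1}\le k/n+\eps$. The lower bound for $k=0$ and the upper bound for $k=n$ are trivial. The first claim now follows from \eqref{eq:reduce} and Massart's inequality.

The second claim is trivial for $\eps<C/n$. For $\eps\ge C/n$, Theorem~\ref{thm:main} gives $\Pr[D>\eps]\le2e^{-2n(\eps-C/n)^2}$, which is at most the stated bound.
\end{proof}

Theorem~\ref{thm:band} also applies to bands of varying width, such as those of Berk and Jones~\cite{BJ79}. For any band, $\gamma(T(t)-t)$ is the iid covariance of $N(t)/n$ with the indicator of lying in the band. The Cauchy--Schwarz inequality therefore gives
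\[
|T(t)-t|\le\sqrt{\frac{1-\gamma}\gamma}\,\sqrt{\frac{t(1-t)}n}.
\]
So a band with coverage $0.95$ is valid for all heterogeneous samples once each endpoint has been moved by at most $0.23$ local standard deviations.

\section{Conclusion}

Heterogeneity increases no quantile of the Kolmogorov--Smirnov statistic by more than $O(1/n)$, and this order cannot be improved. More generally, every distribution-free band keeps its coverage after a reparametrization that is computed from the iid case alone. We leave open the best constant in Theorem~\ref{thm:main}, which is at least $1/2$, and whether $G$ can always be taken to be the identity in the bound $2e^{-2n\eps^2}$ of Corollary~\ref{cor:dkw}.

\appendix

\section{Estimates for the Poisson Distribution}\label{app}

We prove \eqref{eq:llt} and \eqref{eq:w1}. For $s\le1$, the bounds on $p_s(y)$ follow from $p_s\le1$ and Chebyshev's inequality.

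Let $s\ge1$, and put $\chi(\theta)=\exp(s(e^{i\theta}-1-i\theta))$ and $\chi_0(\theta)=e^{-s\theta^2/2}$. For $y\in\Z-s$, Fourier inversion gives
\[
p_s(y)=\frac1{2\pi}\int_{-\pi}^\pi e^{-iy\theta}\chi(\theta)\,d\theta,\qquad
y^2p_s(y)=-\frac1{2\pi}\int_{-\pi}^\pi e^{-iy\theta}\chi''(\theta)\,d\theta .
\]
The same formulas hold for $\varphi_s$ and $\chi_0$ with the integrals taken over $\R$, and the part outside $[-\pi,\pi]$ contributes $O(1/s)$ to each. On $[-\pi,\pi]$, both $|\chi|$ and $\chi_0$ are at most $e^{-cs\theta^2}$ for an absolute $c>0$. Taylor expansion of the exponent and of its first two derivatives gives
\[
|\chi-\chi_0|\lesssim s|\theta|^3e^{-cs\theta^2},\qquad
|\chi''-\chi_0''|\lesssim\big(s|\theta|+s^2|\theta|^3+s^3|\theta|^5\big)e^{-cs\theta^2}.
\]
These integrate to $O(1/s)$ and $O(1)$ respectively. Hence $(s+y^2)|p_s(y)-\varphi_s(y)|\lesssim1$, which is the first part of \eqref{eq:llt}. The first part of \eqref{eq:w1} follows, since $\varphi_s(y)\lesssim1/(\sqrt s+|y|)$.

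For the last estimate we use Esseen's mean central limit theorem~\cite{Ess58}, in the form given in~\cite{Gol10}. If $\zeta_1,\dots,\zeta_j$ are iid with mean $0$ and variance $1$, then the $L^1$ Wasserstein distance between $\zeta_1+\dots+\zeta_j$ and the centred Gaussian of variance $j$ is at most $\E|\zeta_1|^3$. Apply this to the first $\lfloor s\rfloor$ unit increments of $Y$. The remaining fraction of a time unit adds at most $2$ to the distance.

\end{document}
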